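\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wD}{\widetilde{D}}

\title[The BV structure on $HH^*(kQ_8)$]{A short computation of the BV structure
on the Hochschild cohomology of the quaternion group of order eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ivanov, Ivanov, Volkov and Zhou that
describes the Batalin--Vilkovisky operator and the Gerstenhaber bracket on
$HH^*(kQ_8)$, for $k$ algebraically closed of characteristic two. The operator
vanishes in even degrees because it comes from the integral group ring. In odd
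degrees it is read off from one derivation, whose lifting to the minimal
bimodule resolution is periodic and fits on one line.
\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology of an algebra carries a cup product and a Lie bracket
of degree $-1$ \cite{Gerstenhaber}. When the algebra is symmetric, Tradler
\cite{Tradler} showed that the bracket is generated by a Batalin--Vilkovisky (BV)
operator $\Delta$. The bracket and the operator are defined on the bar
resolution, while the cohomology is usually found from a much smaller resolution.
Passing between the two is the main cost of most computations.

Let $k$ be an algebraically closed field of characteristic two and $Q_8$ the
quaternion group of order eight. Generalov \cite{Generalov} presented the ring
$HH^*(kQ_8)$ by ten generators, and A.~Ivanov, S.~O.~Ivanov, Volkov and Zhou
\cite{IIVZ} determined $\Delta$ in terms of them. They construct a weak
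self-homotopy of the minimal resolution and comparison morphisms in both
directions, and then evaluate cochains of degree up to five case by case. That
method was later applied to other algebras of quaternion type
\cite{Ivanov,GeneralovSemenov}; see \cite{Volkov} for general formulas on an
arbitrary resolution. Another line of work, due to Liu and Zhou \cite{LiuZhou}
and to Benson, Kessar and Linckelmann \cite{BKL}, describes $\Delta$ for a group
algebra through the cohomology of centralisers, and \cite{BKL} includes the cyclic
and quaternion groups among its examples. These two papers use the standard
symmetrising form of the group algebra, which is not the form of \cite{IIVZ}. To
recover the theorem of \cite{IIVZ} from them, one would still have to match the
forms and to locate Generalov's generators in the centraliser decomposition.

Here we prove that theorem in full (Theorem~\ref{Main}) in two steps. First,
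Connes' operator is defined over $\Z$, and $HH_{2m}(\Z Q_8)=0$ for $m>0$. This
forces $\Delta$ to vanish in all even degrees, for every symmetrising form.
Second, up to a symmetry, what remains is the bracket with one derivation $u$. We
multiply $u$ by a central unit, chosen so that the new derivation sends the
relations $r_x$, $r_y$ of the algebra to $r_y+r_xy$, $r_xx$. These two identities
give a lifting to the whole minimal resolution, and the remaining brackets take
one line each. We need no self-homotopy, no map out of the bar resolution, and no
explicit isomorphism between the group algebra and its presentation.

The first step is close to \cite[Theorem 1.1(x)]{BKL}, where integral
coefficients are used to show that $\Delta$ kills certain classes of degree two.
The second uses Su\'arez-\'Alvarez's method \cite{SA} for brackets with a
derivation. Our contribution is the choice of the derivation, its periodic
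lifting, and the way the two steps combine. As in \cite{IIVZ}, Generalov's
resolution and generators are taken as known. None of the lemmas of \cite{IIVZ}
is assumed.

\section{Hochschild (co)homology}

Throughout, $k$ is an algebraically closed field of characteristic two, so we omit
signs. The cup product and the bracket on $HH^*(A)$ are those of
\cite{Gerstenhaber}. The product is commutative, the bracket is symmetric, and
\begin{equation}\label{Leibniz}
[ab,t]=a[b,t]+[a,t]b .
\end{equation}
If $u$ is a derivation of $A$ and $p\in HH^0(A)$ is a central element, then
$[u,p]=u(p)$.

For an algebra $\Lambda$ over a commutative ring, let $C_*(\Lambda)$ be the
Hochschild chain complex, and let
$\mathfrak B\colon C_n(\Lambda)\to C_{n+1}(\Lambda)$ be Connes' operator. Both are
given by universal formulas with integer coefficients, so they commute with
extension of scalars.

Suppose that $A$ is a finite dimensional $k$-algebra with a symmetrising form
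$\eps\colon A\to k$. This means that $\langle a,b\rangle=\eps(ab)$ is symmetric
and non-degenerate. The form identifies $HH^n(A)$ with the dual space of
$HH_n(A)$, and $\Delta\colon HH^{n+1}(A)\to HH^n(A)$ is defined as the transpose
of $\mathfrak B\colon HH_n(A)\to HH_{n+1}(A)$. On $HH^0(A)$ it is zero. For a
derivation $u$ the definition reads
\begin{equation}\label{Div}
\langle\Delta(u),a\rangle=\eps(u(a))\qquad(a\in A).
\end{equation}

\begin{Thm}[{\cite[Theorem 1]{Tradler}}]\label{Tradler}
The operator $\Delta$ makes $HH^*(A)$ a BV algebra. That is, $\Delta^2=0$ and
\begin{equation}\label{BV}
[a,b]=\Delta(ab)+\Delta(a)b+a\Delta(b)\qquad(a,b\in HH^*(A)).
\end{equation}
\end{Thm}

\section{Lifting cycles and lifting derivations}

Our first tool disposes of the even degrees.

\begin{Prop}\label{Even}
For any symmetrising form on $kQ_8$, the operator $\Delta$ vanishes on
$HH^{2m}(kQ_8)$ for all $m\ge0$. Consequently, the bracket of any two classes of
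even degree is zero.
\end{Prop}

\begin{proof}
For a group $G$ one has $HH_n(\Z G)\cong\bigoplus_\gamma H_n(C_G(\gamma),\Z)$,
where $\gamma$ runs over representatives of the conjugacy classes
(\cite{Burghelea}, \cite[\S9.7]{Weibel}). For $G=Q_8$ each centraliser is $Q_8$ or
cyclic of order four, and the integral homology of both groups vanishes in
positive even degrees \cite[Chapter XII, \S7]{CE}. Hence $HH_0(\Z G)$ is free and
$HH_{2m}(\Z G)=0$ for $m\ge1$.

Let $m\ge1$. The complex $C_*(\Z G)$ consists of free abelian groups, and
$C_*(kG)=C_*(\Z G)\ot_\Z k$. Since $\mathrm{Tor}_1^\Z(HH_{2m-2}(\Z G),k)=0$, the
universal coefficient theorem shows that $HH_{2m-1}(kG)$ is spanned by the images
of integral classes. Connes' operator sends an integral class of degree $2m-1$
into $HH_{2m}(\Z G)=0$. Thus $\mathfrak B$ is zero on $HH_{2m-1}(kG)$, and its
transpose $\Delta$ is zero on $HH^{2m}(kG)$. The last assertion follows from
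\eqref{BV}.
\end{proof}

The second tool computes brackets with a derivation $D$ of an algebra $A$. A
\emph{$D$-operator} on an $A$-bimodule $M$ is a linear map $\theta\colon M\to M$
such that
$$\theta(amb)=D(a)mb+a\theta(m)b+amD(b)\qquad(a,b\in A,\ m\in M).$$
On a free bimodule, a $D$-operator can be prescribed arbitrarily on a basis. A
\emph{lifting} of $D$ to a projective bimodule resolution $(P_*,d_*)$ of $A$ is a
family of $D$-operators $\theta_n$ on $P_n$ with $d_0\theta_0=Dd_0$ and
$d_n\theta_n=\theta_{n-1}d_n$ for $n\ge1$. The two sides of each equation differ
by a bimodule homomorphism, so it suffices to compare them on generators.

\begin{Prop}[{\cite[Theorem A and \S2]{SA}}]\label{SA}
If $\theta_*$ is a lifting of $D$ and $\varphi\colon P_n\to A$ is a cocycle, then
the class $[D,\varphi]$ is represented by $D\varphi+\varphi\theta_n$.
\end{Prop}

\begin{proof}
The bar resolution has the lifting $\theta'$ that applies $D$ to each tensor
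factor in turn. For this lifting the formula is the definition of the bracket. If
$\Phi$ is a comparison morphism from $P_*$ to the bar resolution, then
$\theta'\Phi+\Phi\theta$ is a chain map of bimodules lifting the zero map of $A$.
It is therefore null-homotopic, and the formula carries over to $P_*$.
\end{proof}

\section{A periodic lifting for $kQ_8$}

From now on $A=kQ_8$. We use the same presentation, form and resolution as
\cite[\S3]{IIVZ}. Let $F=k\langle x,y\rangle$ be the free algebra. Then
$$A\cong F/(r_x,r_y,x^4,y^4),\qquad r_x=x^2+yxy,\quad r_y=y^2+xyx,$$
and $\mathcal B=\{1,x,y,xy,yx,xyx,yxy,xyxy\}$ is a basis of $A$. Words of length
five vanish in $A$, and
$$x^2y=yx^2=xy^2=y^2x=0,\qquad x^3=y^3=xyxy=yxyx .$$
The symmetrising form $\eps$ takes the coefficient of $xyxy$ in the basis
$\mathcal B$. We write $\{b^*\}_{b\in\mathcal B}$ for the dual basis.

For an element $m$ of a bimodule put $\ad_a m=am+ma$. The minimal bimodule
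resolution $P_*$ of $A$ has period four \cite{Generalov}. Its terms
$P_0,P_1,P_2,P_3$ are free, with bases $\{e\}$, $\{e_x,e_y\}$, $\{f_x,f_y\}$,
$\{g\}$ respectively, and $P_{n+4}=P_n$. Let $\partial\colon F\to P_1$ be the
derivation with $\partial x=e_x$ and $\partial y=e_y$; for instance,
$$\partial r_x=xe_x+e_xx+e_yxy+ye_xy+yxe_y .$$
The augmentation is $d_0e=1$. The differentials, with $t\in\{x,y\}$, are
$$d_1e_t=\ad_te,\quad d_2f_t=\partial r_t,\quad d_3g=\ad_xf_x+\ad_yf_y,\quad
d_4e=\sum_{b\in\mathcal B}b^*gb,$$
and $d_{n+4}=d_n$ for $n\ge1$. A cochain on $P_*$ is written as the list of its
values on the basis. So a cochain of degree one or two is a pair $(a,b)$, and a
$1$-cocycle $(a,b)$ corresponds to the derivation $x\mapsto a$, $y\mapsto b$.

Let $u$ be the derivation given by the cocycle $(1+xy,x)$ of \cite{Generalov}.
Using $xyx=y^2$, $yxy=x^2$ and $xyxy=y^3$, the Leibniz rule gives
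\begin{equation}\label{Table}
\begin{array}{c|ccccccc}
b&x&y&xy&yx&xyx&yxy&xyxy\\ \hline
u(b)&1+xy&x&y+yxy&y&xy+yx&xyx&yxy
\end{array}
\end{equation}
In particular $\eps u=0$. Now consider the central element
$$c=1+xy+yx+xyxy .$$
It satisfies $c^2=1$ and $u(c)=0$, and
\begin{equation}\label{c}
\begin{gathered}
cx=x+y^2,\qquad cy=y+x^2,\qquad c(1+xy)=1+yx,\\
cx^2=x^2,\qquad c(xy+yx)=xy+yx .
\end{gathered}
\end{equation}
We shall work with the derivation $D=cu$. Thus $u=cD$ and
$$D(x)=1+yx,\qquad D(y)=x+y^2 .$$
Since $D(a)=u(ca)$, we also have $\eps D=0$.

\begin{Prop}\label{Lift}
The $D$-operators defined by
$$\theta_0e=0,\quad \theta_1e_t=\partial(\wD t),\quad
\theta_2f_x=f_y+f_xy,\quad \theta_2f_y=f_xx,\quad \theta_3g=\ad_yg$$
and $\theta_{n+4}=\theta_n$ form a lifting of $D$ to $P_*$. Here $t\in\{x,y\}$,
and $\wD$ is the derivation of $F$ with $\wD x=1+yx$ and $\wD y=x+y^2$.
\end{Prop}

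\begin{proof}
Clearly $d_0\theta_0e=0=Dd_0e$. By periodicity it remains to check that $\theta$
commutes with $d_1,\dots,d_4$.

1) We have $d_1\partial w=\ad_we$ for all $w\in F$. Hence
$d_1\theta_1e_t=\ad_{Dt}e=\theta_0d_1e_t$.

2) The identity $\theta_1\partial=\partial\wD$ holds on $x$ and $y$, and so on all
of $F$ by the Leibniz rule. In $F$ we compute
\begin{align*}
\wD r_x&=(yx^2+xyx)+(x^2y+y^2+yx^2+yxy^2)=r_y+r_xy,\\
\wD r_y&=(xy+yx)+(yx+yxyx+x^3+xy)=r_xx .
\end{align*}
As $r_x$ acts on $P_1$ by zero, we obtain
$\theta_1d_2f_x=\partial r_y+(\partial r_x)y=d_2\theta_2f_x$ and
$\theta_1d_2f_y=(\partial r_x)x=d_2\theta_2f_y$.

3) We have
\begin{align*}
\theta_2d_3g&=\ad_{1+yx}f_x+\ad_x(f_y+f_xy)+\ad_{x+y^2}f_y+\ad_y(f_xx)\\
&=(yxf_x+yf_xx+xf_xy+f_xxy)+(y^2f_y+f_yy^2)\\
&=\ad_y(\ad_xf_x+\ad_yf_y)=d_3\theta_3g .
\end{align*}

4) Since $\theta_4e=0$, we must show that
$$\theta_3d_4e=\sum_b D(b^*)gb+\sum_b b^*gD(b)+\sum_b b^*ygb+\sum_b b^*gyb$$
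is zero. Identify $P_3$ with $\mathrm{End}_k(A)$ by sending $aga'$ to the map
$s\mapsto\eps(as)a'$. Then $\sum_b b^*gb$ is the identity. The last two sums are
both left multiplication by $y$, and the second sum is $D$. The first sum is also
$D$, because $\eps D=0$ gives $\eps(D(b^*)s)=\eps(b^*D(s))$. So the four sums
cancel in pairs.
\end{proof}

We also need one cup product.

\begin{Lem}\label{Square}
The class $u\smile u$ is represented by the $2$-cocycle $(c,y)$.
\end{Lem}

\begin{proof}
In the bar resolution write $[a]=1\ot a\ot1$ and $[a|b]=1\ot a\ot b\ot 1$, so that
$d[a|b]=a[b]+[ab]+[a]b$. As in \cite[\S4]{IIVZ}, a comparison morphism from $P_*$
begins with $e\mapsto1\ot1$, $e_t\mapsto[t]$ and
$$f_x\mapsto[x|x]+[y|x]y+[yx|y],\qquad f_y\mapsto[y|y]+[x|y]x+[xy|x].$$
Indeed, the boundary of the first sum is the image of $\partial r_x$ plus
$[x^2]+[yxy]=0$, and similarly for the second. By \eqref{Table}, the values of
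$u\smile u$ on these two sums are
\begin{align*}
u(x)^2+u(y)u(x)y+u(yx)u(y)&=(1+xyxy)+xy+yx=c,\\
u(y)^2+u(x)u(y)x+u(xy)u(x)&=x^2+x^2+y=y .\qedhere
\end{align*}
\end{proof}

\section{BV-structure on $HH^*(kQ_8)$}

We recall Generalov's description of the ring, with the representatives recorded
in \cite[\S5]{IIVZ}.

\begin{Thm}[{\cite[Theorem 1.1, case 1b)]{Generalov}}]\label{Gen}
The commutative algebra $HH^*(A)$ is generated by the classes of the following
cocycles:
$$\begin{array}{ll}
\text{degree }0:& p_1=xy+yx,\quad p_2=xyx,\quad p_2'=yxy,\quad p_3=xyxy;\\
\text{degree }1:& u_1=(1+xy,x),\quad u_1'=(y,1+yx);\\
\text{degree }2:& v_1=(y,x),\quad v_2=(x,0),\quad v_2'=(0,y);\\
\text{degree }4:& z=1 .
\end{array}$$
The defining relations say that all products of two generators of degree $0$
vanish, as do all products of two generators of degree $2$, and that
\begin{gather*}
p_2u_1=p_2'u_1',\qquad p_2'u_1=p_1u_1',\qquad p_1u_1=p_2u_1',\\
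p_1v_1=p_2v_2=p_2'v_2'=p_3v_1=p_3v_2=p_3v_2'=u_1u_1'=0,\\
p_2v_1=p_1v_2'=p_2'v_2=p_3u_1^2,\qquad p_2'v_1=p_1v_2=p_2v_2'=p_3(u_1')^2,\\
u_1'v_2=u_1v_2',\qquad u_1'v_1=u_1v_2,\qquad u_1v_1=u_1'v_2',\qquad
u_1^3=(u_1')^3 .
\end{gather*}
\end{Thm}

The relations will not be used in the proofs.

\begin{Rem}\label{Sym}
Interchanging $x$ and $y$ is an automorphism of $A$. It preserves $\eps$, and it
extends to $P_*$ by interchanging the subscripts $x$, $y$ and fixing $e$, $g$. So
it induces an automorphism of the BV algebra $HH^*(A)$. This automorphism fixes
$p_1,p_3,v_1,z$ and interchanges each of $p_2,u_1,v_2$ with its primed
counterpart. It is therefore enough to treat $u_1$, which is the class of $u$.
Lemma~\ref{Square} and this symmetry give
$$u_1^2=(c,y),\qquad (u_1')^2=(x,c).$$
\end{Rem}

\begin{Lem}\label{Reduce}
We have $\Delta(u_1)=0$, and for every class $a$ of even degree
$$\Delta(u_1a)=[u_1,a]=c\,[D,a].$$
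\end{Lem}

\begin{proof}
Since $\eps u=0$, formula \eqref{Div} gives $\Delta(u_1)=0$. By
Proposition~\ref{Even}, $\Delta(a)=0$ and $[c,a]=0$. The first equality now
follows from \eqref{BV}, and the second from \eqref{Leibniz} and $u=cD$.
\end{proof}

\begin{Lem}\label{Values}
The following equalities hold in $HH^*(A)$:
\begin{gather*}
\Delta(p_1u_1)=\Delta(p_3u_1)=p_2',\qquad \Delta(p_2u_1)=p_1,\qquad
\Delta(p_2'u_1)=p_2,\\
\Delta(u_1v_1)=(u_1')^2+v_2,\qquad \Delta(u_1v_2)=u_1^2+v_2',\qquad
\Delta(u_1v_2')=v_1,\\
\Delta(u_1z)=0 .
\end{gather*}
\end{Lem}

\begin{proof}
We apply Lemma~\ref{Reduce}. For a central element $p$ it gives
$\Delta(pu_1)=u(p)$, so the first line is read off from \eqref{Table}.

By Propositions \ref{SA} and \ref{Lift}, the bracket of $D$ with a $2$-cocycle is
$$[D,(a,b)]=\bigl(D(a)+b+ay,\ D(b)+ax\bigr).$$
Composing the $1$-cochains $(0,1)$ and $(x,0)$ with $d_2$ shows that $(p_1,x^2)$
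and $(x^2,0)$ are coboundaries. Using \eqref{c} and Remark~\ref{Sym}, we find
\begin{alignat*}{3}
c\,[D,v_1]&=c\,(0,1)&&=(0,c)&&=(u_1')^2+v_2,\\
c\,[D,v_2]&=c\,(1+p_1,x^2)&&=(c,0)+(p_1,x^2)&&=u_1^2+v_2',\\
c\,[D,v_2']&=c\,(y,x+y^2)&&=(y,x)+(x^2,0)&&=v_1 .
\end{alignat*}
This is the second line. Finally, $[D,z]$ is represented by the cocycle
$e\mapsto D(1)+z(\theta_4e)=0$.
\end{proof}

We can now prove the main theorem of \cite{IIVZ}.

\begin{Thm}\label{Main}
Let $A=kQ_8$, let $\Delta$ be the BV operator attached to $\eps$, and take the
generators of Theorem~\ref{Gen}. Then:
\begin{enumerate}
\item[1)] $\Delta$ vanishes on every generator;
\item[2)] $\Delta(ab)=0$ for $a\in\{v_1,v_2,v_2'\}$ and
$b\in\{p_1,p_2,p_2',p_3\}$;
\item[3)] $\Delta(az)=0$ for every generator $a$;
\item[4)] the following equalities hold:
\begin{align*}
\Delta(p_1u_1)&=\Delta(p_3u_1)=\Delta(p_2u_1')=p_2',&
\Delta(u_1v_1)&=\Delta(u_1'v_2')=(u_1')^2+v_2,\\
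\Delta(p_2'u_1)&=\Delta(p_1u_1')=\Delta(p_3u_1')=p_2,&
\Delta(u_1'v_1)&=\Delta(u_1v_2)=u_1^2+v_2',\\
\Delta(p_2u_1)&=\Delta(p_2'u_1')=p_1,&
\Delta(u_1'v_2)&=\Delta(u_1v_2')=v_1 .
\end{align*}
\end{enumerate}
On all other products of two generators $\Delta$ is zero. Together with
Theorem~\ref{Gen}, these values determine the BV algebra $HH^*(A)$, and in
particular its Gerstenhaber structure.
\end{Thm}

\begin{proof}
Proposition~\ref{Even} covers all generators, and all products of two generators,
of even degree. Those of odd degree are $u_1$, $u_1'$ and their products with the
eight even generators. They are covered by Lemmas \ref{Reduce} and \ref{Values}
and by the symmetry of Remark~\ref{Sym}.

By \eqref{BV}, these values give the bracket of any two generators, and
\eqref{Leibniz} then gives all brackets. Formula \eqref{BV} now determines
$\Delta$ on every monomial, by induction on the number of factors.
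\end{proof}

\begin{Cor}
Up to the order of the arguments, the only non-zero Gerstenhaber brackets between
the generators of Theorem~\ref{Gen} are
\begin{align*}
[p_1,u_1]&=[p_3,u_1]=[p_2,u_1']=p_2',& [u_1,v_1]&=[u_1',v_2']=(u_1')^2+v_2,\\
[p_2',u_1]&=[p_1,u_1']=[p_3,u_1']=p_2,& [u_1',v_1]&=[u_1,v_2]=u_1^2+v_2',\\
[p_2,u_1]&=[p_2',u_1']=p_1,& [u_1',v_2]&=[u_1,v_2']=v_1 .
\end{align*}
They determine the bracket on all of $HH^*(A)$.
\end{Cor}

\begin{proof}
By \eqref{BV} and point 1) of Theorem~\ref{Main}, $[a,b]=\Delta(ab)$ for any two
generators $a$, $b$. The last assertion follows from \eqref{Leibniz}.
\end{proof}

\end{document}
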